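\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cont}{cont}

\title{\textbf{Gonality and small generators of quartic fields}}
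\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A basic question about a number field is how small the coefficients of a defining polynomial can be. Let $K$ have degree $n$ and discriminant $D_K$. If $K=\Q(\beta)$ and $a\prod_i(x-\beta_i)$ is the minimal polynomial of $\beta$ over $\Z$, we put
$$
M(\beta)=|a|\prod_i\max\{1,|\beta_i|\},\qquad M(K)=\min_{K=\Q(\beta)}M(\beta).
$$
Up to a factor depending on $n$, $M(K)$ is the least size of the coefficients of an integral polynomial defining $K$. The general bounds are as follows.
\begin{itemize}
\item $M(K)\gg_n|D_K|^{1/(2n-2)}$, and this exponent is attained (Silverman \cite{Sil}, Ruppert \cite{Rup}).
\item $M(K)\ll_n|D_K|^{1/2}$ if $K$ has a real place (Vaaler and Widmer \cite{VW1}). For even $n$ the exponent $1/2$ cannot be lowered (Widmer \cite{Wid}).
\end{itemize}

\begin{definition}
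Let $\cK$ be an infinite family of number fields of the same degree. We denote by $\Sigma(\cK)$ the set of limits of $\log M(K)/\log|D_K|$ along sequences of distinct fields in $\cK$. Its largest element is the \emph{optimal exponent} of $\cK$.
\end{definition}

Vaaler and Widmer \cite{VW2} asked for these cluster points, and in particular for the largest one. Bhargava and Vemulapalli \cite{BV} showed recently that the exponent $1/2$ is not optimal for fields with no subfield of index two. For cubic fields they obtained the optimal exponent $1/3$, the lower bound being due to Dubickas \cite{Dub}. They then asked for the optimal exponent when the degree, the Galois group and the signature are given.

We study the first case beyond cubic fields, that of quartic fields with no quadratic subfield. The Galois group is then $A_4$ or $S_4$. For $S_4$, the counting argument of \cite{VW2} together with \cite{Bha2} shows that the optimal exponent is at least $1/5$, and we know of no better lower bound in the literature.

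Such a field $K$ has a cubic resolvent field $L$. If $L$ is totally real, then $K$ has signature $(4,0)$ or $(0,2)$. Otherwise it has signature $(2,1)$. For one of these signatures $s$, let $\cK(L,s)$ be the family of quartic fields with resolvent $L$ and signature $s$. Our main result answers both questions for each of these families.

\begin{theorem}\label{main}
Let $L$ be any cubic field and let $s$ be as above.
\begin{enumerate}
\item[\rm(1)] Every $K\in\cK(L,s)$ satisfies $M(K)\leq C\,|D_LD_K|^{1/3}$, where $C$ is an absolute constant.
\item[\rm(2)] There is $c_L>0$ such that $M(K)\geq c_L|D_K|^{1/3}$ for infinitely many $K\in\cK(L,s)$.
\item[\rm(3)] $\Sigma(\cK(L,s))=\left[\frac16,\frac13\right]$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $G=A_4$ or $S_4$ and for each possible signature, every number in $[\frac16,\frac13]$ is a cluster point for the quartic fields with this group and signature. In particular their optimal exponent is at least $1/3$.
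\end{corollary}

By (1), the exponent $1/3$ is also an upper bound as long as $|D_L|=|D_K|^{o(1)}$. We do not prove this when $L$ is allowed to grow faster. So for the family of all $A_4$- or $S_4$-fields we obtain only the lower bound.

The fields in (2) are fields of points on a conic with no rational point. Such a conic has gonality $2$ over $\Q$, and the next theorem converts gonality into a lower bound for heights. Here $H$ is the usual height on $\PP^1(\Q)$, and $H_K$ is the height relative to $K$, so that $H_K(\beta)=M(\beta)$ if $K=\Q(\beta)$.

\begin{theorem}\label{reider}
Let $X$ be a smooth projective geometrically connected curve of genus $g$ over $\Q$, and let $\gamma$ be the least degree of a nonconstant function in $\Q(X)$. Let $f:X\to\PP^1$ have degree $n\geq2$, and put $k=\min\{\gamma,n/2\}$. Suppose that the fibre over $t\in\PP^1(\Q)$ is the spectrum of a field $K_t$. Then every $\beta\in K_t\setminus\Q$ satisfies
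$$
H_{K_t}(\beta)\geq c\,|D_{K_t}|^{1/2}\,H(t)^{\,k-n-g+1},
$$
where $c>0$ depends only on $f$.
\end{theorem}

\begin{corollary}\label{exact}
Assume also that $\gamma\leq n/2$, that every branch point of $f$ has degree at most $3$ over $\Q$, and that there is no field strictly between $\Q(f)$ and $\Q(X)$. Let $\varepsilon>0$. For $T$ large and all but $\varepsilon T^2$ of the points $t$ with $H(t)\leq T$, the fibre is the spectrum of a field $K_t$ and
$$
M(K_t)\asymp H(t)^{\gamma},\qquad |D_{K_t}|\asymp H(t)^{2n+2g-2}.
$$
The implied constants depend only on $f$ and $\varepsilon$.
\end{corollary}

The proof of Theorem \ref{reider} follows the method of Bogomolov \cite{Bog} and Reider \cite{Rei}, in the form used by Lazarsfeld \cite{Laz} to bound the gonality of curves on a surface. The number $\beta$ defines a rank two bundle on $X$. If this bundle is unstable, then $\beta$ is a value of a function of small degree. If it is semistable, then $\beta$ has large height. Arithmetic versions of Bogomolov's theorem are due to Miyaoka, Moriwaki \cite{Mor} and Soul\'e \cite{Sou}. As our curve is fixed, we can replace them by an estimate for a determinant. For Theorem \ref{main} (3) the conic has to vary, and we then use an explicit form of this determinant.

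\section{Classical results on heights and specializations}

In this section we collect the known results that we use.

Let $w=(w_0,\dots,w_l)\neq0$ be a vector over a number field $K$, and let $\fa$ be the fractional ideal generated by its entries. Then
$$
H_K(w)=N(\fa)^{-1}\prod_{\sigma:K\to\mathbb C}\max_j|\sigma w_j|,\qquad H_K(\beta)=H_K(1,\beta).
$$
By the lemmas of Gauss and Gelfond (\cite{BG}, \S1.6), $H_K(w)$ equals the projective height of the polynomial $N_{K/\Q}(\sum x_jw_j)$, up to a factor bounded in terms of $l$ and $[K:\Q]$.

\begin{theorem}[Faltings \cite{Fal}, Theorem I.2]\label{faltings}
Let $E$ be a semistable vector bundle on a smooth projective curve over $\Qb$. Then there is a vector bundle $F\neq0$ with $H^0(E\otimes F)=H^1(E\otimes F)=0$.
\end{theorem}

In genus $0$ and $1$ this follows from the classification of vector bundles.

\begin{theorem}\label{special}
Let $f:X\to\PP^1$ be as in Theorem \ref{reider}.
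\begin{enumerate}
\item[\rm(1)] {\rm(Hilbert, see \cite{Ser}, Chapter 9.)} For all but $o(T^2)$ points $t$ with $H(t)\leq T$, the fibre over $t$ has the same Galois group as the generic fibre.
\item[\rm(2)] {\rm(Beckmann \cite{Bec}, Proposition 4.2.)} Let $z\in\PP^1(\Qb)$ be a branch point, and let $\Phi\in\Z[a,b]$ be the irreducible form vanishing at $z$. Let $t=(a:b)$ with $a,b$ coprime. If $p$ lies outside a finite set depending on $f$, and $p$ divides $\Phi(a,b)$ exactly once, then $v_p(D_{K_t})=n-\#f^{-1}(z)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hecke \cite{Hec}, Mitsui \cite{Mit}]\label{hecke}
Let $L$ be a cubic field, let $B\subset L\otimes\R$ be a nonempty open set, and let $N_0\neq0$ be an integer. For $R$ large there are $\gg R^3/\log R$ elements $\varpi\in\cO_L\cap RB$ such that $\varpi\equiv1\pmod{N_0}$ and $|N(\varpi)|$ is prime.
\end{theorem}

In a plane lattice of covolume $V$, the number of primitive vectors of length at most $Z$ is
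\begin{equation}\label{count}
O(1+Z^2/V).
\end{equation}
The next lemma is an easy case of the sieve of Greaves \cite{Gre}.

\begin{lemma}\label{sieve}
Let $\Phi\in\Z[a,b]$ be an irreducible form of degree $d\leq3$, and let $\varepsilon>0$. For $T$ large and all but $\varepsilon T^2$ coprime pairs with $|a|,|b|\leq T$, the product of the primes dividing $\Phi(a,b)$ exactly once is $\gg_{\Phi,\varepsilon}T^d$.
\end{lemma}

\begin{proof}
If $\eta>0$ is small, then $|\Phi(a,b)|\geq\eta T^d$ outside $\varepsilon T^2/3$ pairs. For a large prime $p$, the coprime pairs with $p^2\mid\Phi(a,b)$ lie in at most $d$ lattices of index $p^2$, and we need only consider $p\ll T^{3/2}$. By (\ref{count}), the primes $p>Y$ account for $O(T^2/Y+T^{3/2})$ pairs. Fix $Y$ so that this is less than $\varepsilon T^2/3$. Finally, if $e$ is large, fewer than $\varepsilon T^2/3$ pairs have $p^e\mid\Phi(a,b)$ for some $p\leq Y$.
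\end{proof}

\section{Rank two bundles and heights}

In this section we prove Theorem \ref{reider} and Corollary \ref{exact}. Implied constants do not depend on $t$ or $\beta$. For a matrix $S$ over $K$ with $r$ rows and of rank $r$, let $H_K(S)$ be the height of the vector of its $r\times r$ minors. For $r=1$ the following argument is that of Silverman \cite{Sil}.

\begin{lemma}\label{span}
If $[K:\Q]=n$ and the columns of $S$ span $K^r$ over $\Q$, then
$$H_K(S)\geq|D_K|^{r/2}/(rn)!\,.$$
\end{lemma}

\begin{proof}
Choose $rn$ columns forming a $\Q$-basis of $K^r$. Applying the $n$ embeddings of $K$ to them gives a square matrix with determinant $\Delta\neq0$. Let $\fa$ be the ideal generated by the minors of $S$. For a $\Z$-basis of the $\cO_K$-module generated by all the columns, the corresponding determinant has absolute value $|D_K|^{r/2}N(\fa)$. Hence $|\Delta|\geq|D_K|^{r/2}N(\fa)$. Laplace expansion along the $n$ blocks of rows gives $|\Delta|\leq(rn)!\,N(\fa)H_K(S)$.
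\end{proof}

From now on $P=f^{-1}(t)$ is a closed point with residue field $K=K_t$ of degree $n$.

\begin{lemma}\label{norm}
Let $w_0,\dots,w_l$ be fixed sections of a line bundle of degree $e$ on $X$. If they do not all vanish at $P$, then $H_K(w(P))\ll H(t)^e$.
\end{lemma}

\begin{proof}
The norm of the line bundle along $f$ is $\cO_{\PP^1}(e)$. So the norm of $\sum x_jw_j$ is a fixed polynomial $\Psi(x;a,b)$ over $\Q$, homogeneous of degree $e$ in $(a,b)$. At $t=(a:b)$ it is a nonzero rational multiple of $N_{K/\Q}(\sum x_jw_j(P))$, and its projective height is $O(H(t)^e)$.
\end{proof}

For $\beta\in K\setminus\Q$, we define a bundle $E_\beta$ of rank two and degree $-n$ on $X$ by
\begin{equation}\label{bundle}
0\longrightarrow E_\beta\longrightarrow\cO_X^{\oplus2}\xrightarrow{\ (1,\beta)\ }\cO_P\longrightarrow0.
\end{equation}
We write $\mu$ for the slope of a bundle.

\begin{lemma}\label{det}
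Let $\cF\neq0$ be a fixed vector bundle on $X$. If $H^1(E_\beta\otimes\cF)=0$, then
$$H_K(\beta)\gg|D_K|^{1/2}H(t)^{-\mu(\cF)}.$$
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\cF$, and identify its fibre at $P$ with $K^r$. Let $S$ be the matrix of the values at $P$ of a fixed basis of $H^0(\cF)$. By (\ref{bundle}) and the vanishing, the columns of $(S\ \ \beta S)$ span $K^r$ over $\Q$. A nonzero minor of this matrix is $\pm\beta^j$ times a minor of $S$, with $0\leq j\leq r$. The minors of $S$ are values of fixed sections of $\det\cF$. So the two previous lemmas give
$$
|D_K|^{r/2}\ll H_K(\beta)^rH_K(S)\ll H_K(\beta)^rH(t)^{\deg\cF}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{reider}]
Put $\mu_0=n+g-1-k$. We claim that there is a bundle $F\neq0$ on $X_{\Qb}$ with
\begin{equation}\label{claim}
\mu(F)\leq\mu_0,\qquad H^1(E_\beta\otimes F)=0.
\end{equation}
If $E_\beta$ is semistable over $\Qb$, we take $F$ from Theorem \ref{faltings}. By Riemann--Roch, $\mu(F)=n/2+g-1\leq\mu_0$.

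Otherwise the maximal destabilizing subbundle is unique, hence defined over $\Q$. Write it as $A^{-1}$, with $e=\deg A<n/2$. The inclusion in $\cO_X^{\oplus2}$ gives sections $w_0,w_1$ of $A$, not both zero, with $w_0(P)+\beta w_1(P)=0$. Since $e<\deg P$, no nonzero section of $A$ vanishes at $P$. Thus $w_1(P)\neq0$, and the function $-w_0/w_1$ takes the irrational value $\beta$ at $P$. It is therefore nonconstant, and so $e\geq\gamma\geq k$. Let $F$ be a general line bundle of degree $n-e+g-1\leq\mu_0$. Then $E_\beta\otimes F$ is an extension of two general line bundles, of degrees $g-1$ and $n-2e+g-1$. Both have $H^1=0$. This proves the claim.

All the bundles $E_\beta$ come from points of the Quot scheme of length $n$ quotients of $\cO_X^{\oplus2}$. For each $F$, the vanishing in (\ref{claim}) is an open condition on this noetherian scheme. Hence finitely many bundles $F$ serve for all $t$ and $\beta$. Each of them is defined over a number field. Its direct image $\cF$ on $X$ has the same slope, and $H^1(E_\beta\otimes\cF)=0$ whenever $H^1(E_\beta\otimes F)=0$. Now apply Lemma \ref{det}.
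\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
The Galois group of the generic fibre is primitive. By Theorem \ref{special} (1) we may assume that $K_t$ is a field with this group, so that each of its irrational elements is a generator. Theorem \ref{special} (2), Lemma \ref{sieve} and the Hurwitz formula give $|D_{K_t}|\gg H(t)^{2n+2g-2}$ outside $\varepsilon T^2/2$ points. Theorem \ref{reider} then gives $M(K_t)\gg H(t)^\gamma$.

Let $\varphi\in\Q(X)$ have degree $\gamma$. As $\gamma<n$, the point $P$ lies in no fibre of $\varphi$ over $\PP^1(\Q)$. So $\varphi(P)$ generates $K_t$, and its height is $O(H(t)^\gamma)$ by Lemma \ref{norm}. Theorem \ref{reider} applied to $\beta=\varphi(P)$ gives the upper bound for $|D_{K_t}|$.
\end{proof}

\section{Sharp bounds for quartic fields}

In this section we fix a cubic field $L$, with different $\fd$. For $x\in L$ we denote its conjugates by $x_1,x_2,x_3$, and we use these also as coordinates on $L\otimes\mathbb C$. We put $|x|=\max|x_j|$. For $0\neq x\in\cO_L$, let $\cont(x)$ be the largest integer dividing $x$. An integral element or ideal is \emph{primitive} if no rational prime divides it.

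\begin{proof}[Proof of Theorem \ref{main} {\rm(1)}]
In this proof the constants are absolute. Let $\sigma_1,\dots,\sigma_4$ be the embeddings of $K$, let $K^0\subset K$ be the kernel of the trace, and put
$$
y_1=\sigma_1+\sigma_2-\sigma_3-\sigma_4,\quad
y_2=\sigma_1-\sigma_2+\sigma_3-\sigma_4,\quad
y_3=\sigma_1-\sigma_2-\sigma_3+\sigma_4.
$$
With a suitable numbering, the Galois group permutes the pairs $\pm y_j$ as it permutes the embeddings of $L$. So no $y_j$ vanishes at a nonzero $x\in K^0$, and for $x'\in K^0$ the ratios $y_j(x')/y_j(x)$ are the conjugates of an element of $L$. This gives an injective linear map $K^0\to L$, which is bijective by dimension. Hence $K^0$ is an $L$-vector space, with $y_j(\lambda*x)=\lambda_jy_j(x)$. On $K^0$ we have
$$
\Tr(xx')=\tfrac14\sum_jy_j(x)y_j(x'),\qquad
\|x\|^2:=\sum_i|\sigma_ix|^2=\tfrac14\sum_j|y_j(x)|^2.
$$

Let $\Lambda$ be the set of $x\in K^0$ for which the $y_j(x)$ are algebraic integers. It is an $\cO_L$-module, and $4\Lambda\subset\cO_K\cap K^0\subset\Lambda$. From $\Z\oplus4\Lambda\subset\cO_K$ we see that its covolume is $\gg|D_K|^{1/2}$. Its dual $\Lambda^\vee\subset K^0$ for the trace form is again an $\cO_L$-module, and the successive minima of $\Lambda^\vee$ satisfy $\ell_1\ell_2\ell_3\ll|D_K|^{-1/2}$. By Minkowski's theorem there is $\theta\in\cO_L\setminus\Z$ with $|\theta|\ll|D_L|^{1/4}$. Multiplication by $\theta$ shows that $\ell_2\leq|\theta|\ell_1$. Therefore
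$$\ell_2^3\leq|\theta|\,\ell_1\ell_2\ell_3\ll|D_L|^{1/4}|D_K|^{-1/2}.$$
Take $\Q$-independent $x,x'\in\Lambda^\vee$ of length at most $\ell_2$. Then $x'/x\notin\Q$, so it generates $K$. For $z\in\cO_K$ we have $4z-\Tr z\in\Lambda$. Thus $4x$ and $4x'$ lie in the inverse different of $K$, and they generate an ideal of norm at least $|D_K|^{-1}$. We get
$$
M(x'/x)=H_K(4x,4x')\leq(4\ell_2)^4|D_K|\ll|D_LD_K|^{1/3}.\qedhere
$$
\end{proof}

From now on constants may depend on $L$. As usual (see \cite{Bha1}), we obtain quartic fields by intersecting conics. For nonzero $u,\pi\in\cO_L$, we define subschemes over $\Q$ of the plane $\PP(L)$ of lines in $L$:
$$
X_u:\ \Tr(ux^2)=0,\qquad P_\pi=\{(\pm\sqrt{\pi_1}:\pm\sqrt{\pi_2}:\pm\sqrt{\pi_3})\}.
$$
The conic $X_u$ is smooth, and it contains $P_\pi$ if and only if $\Tr(u\pi)=0$. Let $\iota_j$ change the sign of $x_j$. We number the four points of $P_\pi$ so that $P_{j+1}=\iota_jP_1$. Let $m(\pi)$ be the product of the primes $p\nmid2D_L$ which divide $N(\pi)$ exactly once.

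\begin{lemma}\label{field}
If $m(\pi)>1$, then $P_\pi$ is the spectrum of a quartic field $K_\pi$ with resolvent $L$, and
$$m(\pi)^2\leq|D_{K_\pi}|\ll N(\pi)^2.$$
If $L$ is totally real, then $K_\pi$ is totally real exactly when the $\pi_j$ have the same sign.
\end{lemma}

\begin{proof}
The $\iota_j$ act on $P_\pi$ as the three double transpositions, and the Galois group permutes them as it permutes the embeddings of $L$. At a place over $p\nmid2D_L$, inertia acts tamely through $\{1,\iota_1,\iota_2,\iota_3\}$, and trivially if $p\nmid N(\pi)$. If $p\mid m(\pi)$, then exactly one $\pi_j$ is not a unit at this place. It has valuation one, so inertia acts through $\{1,\iota_j\}$ and is nontrivial. Hence the Galois group contains all three $\iota_j$ and permutes them transitively, so it contains $A_4$. For $p\nmid2D_L$ the exponent of $p$ in the discriminant is $2$ if inertia is nontrivial and $0$ otherwise. At the other primes it is bounded. The last assertion follows from the coordinates of the points.
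\end{proof}

We call $u\in L\otimes\R$ \emph{indefinite} if $N(u)\neq0$ and $\Tr(ux^2)$ is an indefinite form. We fix two elements of $\cO_L$. The first is any $c_+\neq0$ of trace zero, so that $X_{c_+}$ contains the rational point $x=1$. For the second, take an odd prime $q$ which splits completely in $L$, and a quadratic nonresidue $\nu$ modulo $q$. Choose an indefinite $c_-\in\cO_L$ close to $(1,-\nu,q)$ in $L\otimes\Q_q=\Q_q^3$. Then $X_{c_-}(\Q_q)=\emptyset$.

\begin{proof}[Proof of Theorem \ref{main} {\rm(2)}]
Let $L^0\subset L$ be the kernel of the trace, and consider
$$f:X_{c_-}\longrightarrow\PP(L^0)\cong\PP^1,\qquad x\longmapsto c_-x^2.$$
Over $\Qb$ this is the quotient by the $\iota_j$. It has degree $4$, and its branch points are the three conjugate points where a coordinate vanishes. The Galois group of the generic fibre contains the $\iota_j$ and permutes them transitively, so it contains $A_4$. The fibre over the class of $\xi\in L^0$ is $P_\pi$, where $\pi$ is a rational multiple of $\xi/c_-$.

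The conic has no rational point, so $g=0$ and $\gamma=2$. Outside $\varepsilon T^2$ points $t$, Corollary \ref{exact} gives a quartic field with resolvent $L$ and
$$M(K_t)\asymp H(t)^2\asymp|D_{K_t}|^{1/3}.$$
If $L$ is totally real, then the conjugates of $c_-$ do not all have the same sign. So each of the two signatures occurs on a nonempty open subset of $\PP^1(\R)$. Such a subset contains $\gg T^2$ points of height at most $T$, and it suffices to take $\varepsilon$ small.
\end{proof}

For part (3) we need estimates which are uniform in the conic. For a nonzero ideal $\fq\subset\cO_L$ and $0\neq u\in\cO_L$, put
$$\Gamma(\fq,u)=\{x\in\fq\mid\Tr(ux)=0\},\qquad\Tr(\fq u)=e(\fq,u)\Z,\quad e(\fq,u)>0.$$

\begin{lemma}\label{covol}
Let $e=e(\fq,u)$. The plane lattice $\Gamma(\fq,u)$ has covolume $\asymp N(\fq)|u|/e$, and $e$ divides the ideal $\fq u\fd$. If $\fq$ is primitive, then $e\mid D_LN(u)$. If $x\in\cO_L$ is primitive, then $e(\cO_L,x^2)\ll1$.
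\end{lemma}

\begin{proof}
The lattice $\fq$ has covolume $\asymp N(\fq)$, and the functional $\Tr(u\,\cdot)$ has norm $\asymp|u|$. This gives the covolume. By definition $\fq u/e\subset\fd^{-1}$, so $e\mid\fq u\fd$.

Let $p^k\mid e$ with $k\geq1$. If $\fq$ is primitive, there is $\fp\mid p$ with $v_\fp(\fq)<v_\fp(p)$. Then $v_\fp(u\fd)\geq k$, and so $p^k\mid N(u\fd)$. In the last case, choose $\fp\mid p$ with $v_\fp(x)<v_\fp(p)$. Then $k\,v_\fp(p)\leq2(v_\fp(p)-1)+v_\fp(\fd)$. Hence $p$ is ramified and $k$ is bounded.
\end{proof}

The two cases of the next proposition correspond to the semistable and the unstable case in the proof of Theorem \ref{reider}.

\begin{proposition}\label{lower}
Assume that $m(\pi)>1$ and $\Tr(u\pi)=0$. Then either
$$M(K_\pi)\gg m(\pi)/|u\pi|,$$
or $X_u$ has a rational point and $M(K_\pi)\gg|u\pi|/\cont(u\pi)$.
\end{proposition}

\begin{proof}
Let $\beta$ be a generator of least measure, with conjugates $\beta_i$ at the points $P_i$ and with leading coefficient $a$. Put
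\begin{align*}
\eta_1&=a(\beta_1-\beta_2)(\beta_3-\beta_4),\\
\eta_2&=a(\beta_1-\beta_3)(\beta_4-\beta_2),\\
\eta_3&=a(\beta_1-\beta_4)(\beta_2-\beta_3).
\end{align*}
These are nonzero algebraic integers with sum zero, and $|\eta_j|\leq4M(\beta)$. A Galois element which induces the permutation $\tau$ on the embeddings of $L$ sends $\eta_j$ to $\operatorname{sgn}(\tau)\eta_{\tau(j)}$. So the numbers $\sqrt{D_L}\,\eta_j$ are the conjugates of an element $\xi\in\cO_L$ of trace zero, with $0<|\xi|\ll M(\beta)$.

Let $\fm$ be the ideal of norm $m(\pi)$ dividing $\pi$. We claim that $\xi\in\fm$. Take a place $v$ of $\Qb$ over a prime $p\mid m(\pi)$, with $|\pi_1|_v<1$. Inertia exchanges $\beta_1$ and $\beta_2$, so they have the same reduction in $\PP^1(\overline{\mathbb F}_p)$. By Gauss's lemma $|a|_v\prod_i\max\{1,|\beta_i|_v\}=1$. Hence $|\eta_1|_v<1$, and the claim follows.

Thus $\xi$ and $u\pi$ both lie in $\Gamma(\fm,1)$, which has covolume $\gg m(\pi)$ by Lemma \ref{covol}. If they are independent, then $|\xi|\,|u\pi|\gg m(\pi)$, and we are in the first case.

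Suppose that they are proportional. Then $|\xi|\geq|u\pi|/\cont(u\pi)$. Parametrize $X_u$ over $\Qb$ by
$$(\sqrt{u_1}\,x_1:\sqrt{u_2}\,x_2:\sqrt{u_3}\,x_3)=(2z:z^2-1:\sqrt{-1}\,(z^2+1)).$$
The points $P_1,\dots,P_4$ have parameters of the form $z,-z,1/z,-1/z$. The three products formed from these as above are in the ratio
$$4z^2:(z^2-1)^2:-(z^2+1)^2\ =\ u_1\pi_1:u_2\pi_2:u_3\pi_3\ =\ \eta_1:\eta_2:\eta_3.$$
So the $P_i$ and the $\beta_i$ have the same cross-ratio, and there is a unique isomorphism $X_u\to\PP^1$ taking each $P_i$ to $\beta_i$. By uniqueness it is defined over $\Q$. Hence $X_u$ has a rational point.
\end{proof}

For the upper bounds we need many conics with a small parametrization. The minimization and reduction used below are classical, see \cite{CR}.

\begin{lemma}\label{conics}
Let $B\subset L\otimes\R$ be an open ball whose closure consists of indefinite elements. Let $0<\eta<1$, and let $R$ be large.
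\begin{enumerate}
\item[\rm(1)] There is $u\in\cO_L\cap RB$ such that $|N(u/c_-)|$ is prime and $X_u(\Q)=\emptyset$.
\item[\rm(2)] There are $\gg R^3/\log R$ elements $u\in\cO_L\cap RB$ such that $|N(u/c_+)|$ is prime and there is an isomorphism $\PP^1\to X_u$ given by a quadratic form $x(a,b)\in\cO_L[a,b]$ with coefficients of size $O(R^{1+\eta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_0=8qD_LN(c_+)$. We take $u=c_\pm\varpi$, with $\varpi$ given by Theorem \ref{hecke} for the set $c_\pm^{-1}B$. For $p\mid N_0$, the element $\varpi$ is a square in $L\otimes\Q_p$, so $X_u\cong X_{c_\pm}$ over $\Q_p$. Taking $p=q$ proves (1).

Let $u=c_+\varpi$. Identify $\cO_L$ with $\Z^3$. The form $Q(x)=\Tr(ux^2)$ has an integral Gram matrix $G$ of determinant $\Delta=D_LN(u)$. It is isotropic over $\R$, over $\Q_p$ for $p\mid N_0$, and over $\Q_p$ for $p\nmid2\Delta$. This leaves only the prime $|N(\varpi)|$. By Hilbert reciprocity and the Hasse principle, $X_u$ has a rational point.

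We discard those $u$ for which $Q$ has a primitive zero $x$ with $|x|\leq R^{1-\eta}$. Such a $u$ lies in $\Gamma(\cO_L,x^2)$, and $\cont(u)\ll1$ because $\cont(u)^3\mid N(u)$. By (\ref{count}) and Lemma \ref{covol}, the number discarded is
$$\ll\sum_{0<|x|\leq R^{1-\eta}}\left(1+R^2/|x|^2\right)\ll R^{3-\eta}.$$

Let $u$ be one of the remaining elements. The form $-Q/\Delta$ is isotropic, with determinant $-1$ modulo squares. So it is equivalent over $\Q$ to $Q_0(y)=y_2^2-y_1y_3$. It takes integral values on $\Delta G^{-1}\Z^3$. Enlarge this to a lattice $\Lambda$ which is maximal with this property. Pairing with $\Delta G^{-1}\Z^3$ shows that $2\Lambda\subset\Z^3$. The maximal lattices of $Q_0$ form one genus, and hence finitely many classes (\cite{OM}, \S\S102--103). So there are an absolute integer $N_1\geq1$ and an integral matrix $A$ with
$$Q(Ay)=-N_1^2\Delta\,Q_0(y).$$
The forms $Q/R$ and $\Delta Q_0/R^3$ stay in compact sets of nondegenerate real forms. Hence the same identity holds for some real matrix $A'$ with entries $O(R)$. Then $A'^{-1}A$ preserves $Q_0$, so it equals $\pm\operatorname{Sym}^2h$ for some $h\in GL_2(\R)$ of determinant $\pm1$.

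Changing $A$ by an element of $\operatorname{Sym}^2SL_2(\Z)$, we may assume that the columns of $h$ satisfy $\|h_1\|\leq\|h_2\|\ll\|h_1\|^{-1}$. Put $x(a,b)=A\,(a^2,ab,b^2)^{\mathsf T}$. Its coefficients are $O(R\|h_2\|^2)$. On the other hand $x(1,0)$ is a nonzero integral zero of $Q$ of size $O(R\|h_1\|^2)$. Therefore $\|h_1\|^2\gg R^{-\eta}$, and $\|h_2\|^2\ll R^\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(3)}]
Silverman's bound and part (1) show that $\Sigma(\cK(L,s))\subset[\frac16,\frac13]$. This set is closed, so it is enough to show that it contains
\begin{equation}\label{targets}
\frac{1+2\kappa}{6(1+\kappa)}\quad\text{and}\quad\frac{2+\kappa}{6(1+\kappa)}\qquad\text{for every }0<\kappa<1.
\end{equation}

For $u,w\in L\otimes\R$, define $u\times w\in L\otimes\R$ by $(u\times w)_1=\sqrt{D_L}\,(u_2w_3-u_3w_2)$ and its cyclic permutations. It is orthogonal to $u$ and $w$ for the trace form, and it lies in $\cO_L$ if they do.

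Choose $\pi^0\in L\otimes\R$ of nonzero norm. If $L$ is totally real, choose it with the signs that give the signature $s$ in Lemma \ref{field}. The plane orthogonal to $\pi^0$ contains two independent indefinite elements, and their product is a nonzero multiple of $\pi^0$. Let $B,B'$ be small balls around them, as in Lemma \ref{conics}. For $u\in B$ and $w\in B'$, the coordinates of $u\times w$ are then bounded away from zero and have the required signs.

Fix $0<\eta<\min\{\kappa,(1-\kappa)/4\}$. Let $W\to\infty$ and $U=W^\kappa$. Choose $u\in UB$ from either part of Lemma \ref{conics}, and let $p_0\asymp U^3$ be the prime $|N(u/c_\pm)|$. For $w\in\cO_L\cap WB'$ write
$$u\times w=d\pi,\qquad d\in\Z_{>0},\quad\pi\in\cO_L\text{ primitive}.$$
All conjugates of $d\pi$ have size $\asymp UW$. Call $w$ \emph{bad} if $d>W^\eta$, or if the squarefull part of $N(\pi)$ exceeds $W^{6\eta}$. We claim that there are $O(W^{3-\eta})$ bad elements.

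Since $\cont(u)\ll1$, each value of $u\times w$ comes from $O(W/U)$ elements $w$. So we must show that the bad $w$ give $O(UW^{2-\eta})$ values. We have $e(\fq,u)^3\mid N(\fq u\fd)$, so $p_0$ can divide $e(\fq,u)$ only if it divides $N(\fq)$. For primitive $\fq$, Lemma \ref{covol} therefore shows that $\Gamma(\fq,u)$ has covolume
$$\gg U\,N(\fq)/\gcd(N(\fq),p_0).$$
Taking $\fq=\cO_L$ in (\ref{count}), the number of values with $d>W^\eta$ is
$$\ll\sum_{W^\eta<d\ll UW}\left(1+UW^2/d^2\right)\ll UW^{2-\eta}.$$
For the other bad $w$, the element $\pi$ lies in $\Gamma(\fq,u)$ for a primitive ideal $\fq$ of squarefull norm, with $W^{6\eta}<N(\fq)\ll(UW)^3$. The sum of $N(\fq)^{-\sigma}$ over all ideals of squarefull norm converges for $\sigma>1/2$. So the number of such $\pi$ is
$$
\ll\sum_\fq\left(1+UW^2\,\frac{\gcd(N(\fq),p_0)}{N(\fq)}\right)
\ll(UW)^{3\sigma}+UW^2\left(W^{-2\eta}+p_0^{-1}\right).
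$$
By the choice of $\eta$, this is $O(UW^{2-2\eta})$ when $\sigma$ is close to $1/2$. There are at most $W^\eta$ choices for $d$, and the claim follows.

Hence some $w\in WB'$ from Lemma \ref{conics} (2) is not bad. For this $w$, put $m=m(\pi)$. Then
$$|N(\pi)|/m\ll W^{6\eta},\qquad m\gg(UW)^3W^{-9\eta},\qquad U^2W^{1-\eta}\ll|u\pi|\ll U^2W.$$
By Lemma \ref{field}, the field $K=K_\pi$ belongs to $\cK(L,s)$, and
\begin{equation}\label{disc}
(UW)^6W^{-18\eta}\ll|D_K|\ll(UW)^6.
\end{equation}
Note that $P_\pi=X_u\cap X_w$.

Suppose first that $u$ was taken from part (1) of Lemma \ref{conics}. If $x(a,b)$ parametrizes $X_w$, then $\Tr(u\,x(a,b)^2)$ is an integral binary quartic form defining $K$, with coefficients $O(UW^{2+2\eta})$. Since $X_u(\Q)=\emptyset$, the first case of Proposition \ref{lower} holds. So
\begin{equation}\label{caseone}
UW^{2-9\eta}\ll M(K)\ll UW^{2+2\eta}.
\end{equation}

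Suppose next that $u$ was taken from part (2). We parametrize $X_u$ instead, and get $M(K)\ll U^{2+2\eta}W$. The cube of $\cont(u\pi)$ divides $N(c_+)\cdot p_0m\cdot(N(\pi)/m)$, and $p_0m$ is cubefree. Hence $\cont(u\pi)$ divides $N(c_+)N(\pi)/m$, which is $O(W^{6\eta})$. As $U\leq W$, both cases of Proposition \ref{lower} give
\begin{equation}\label{casetwo}
U^2W^{1-9\eta}\ll M(K)\ll U^2W^{1+2\eta}.
\end{equation}

By (\ref{disc}), (\ref{caseone}) and (\ref{casetwo}), there are cluster points within $O(\eta)$ of both numbers in (\ref{targets}). Letting $\eta\to0$ finishes the proof.
\end{proof}

\begin{example}
In the proof of Theorem \ref{main} (2), replace $c_-$ by $c_+$. Over $\Qb$ the cover $f$ is unchanged, and still $|D_{K_t}|\asymp H(t)^6$ for most $t$. But now $\gamma=1$, and Corollary \ref{exact} gives $M(K_t)\asymp|D_{K_t}|^{1/6}$. So the two ends of the interval $[\frac16,\frac13]$ come from two forms of the same cover. In particular, the gonality in Corollary \ref{exact} has to be taken over $\Q$.
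\end{example}

\begin{example}
Let $\ell$ be a prime and let $f=j:X_0(\ell)\to\PP^1$. Then $n=\ell+1$, the branch points lie in $\{0,1728,\infty\}$, and the Galois group $PGL_2(\mathbb F_\ell)$ is primitive. The cusps are rational, so $\gamma\leq g+1\leq n/2$. The field $K_t$ is the field of definition of an $\ell$-isogeny of an elliptic curve with $j$-invariant $t$. By Corollary \ref{exact}, for most $t$ its smallest defining polynomial has coefficients of size $\asymp H(t)^\gamma$, where $\gamma$ is the gonality of $X_0(\ell)$ over $\Q$. Thus the bound of Theorem \ref{reider} is attained, up to a constant, for curves of arbitrarily large genus.
\end{example}

\end{document}
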